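\documentclass{amsart}

\usepackage{amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\def\CC{{\mathbb C}}
\def\DD{{\mathbb D}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A trace proof of the Beurling theorem for almost-invariant subspaces]
{A trace proof of the Beurling theorem \\
for almost-invariant subspaces of the shift}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of Chalendar,
Gallardo-Guti\'errez and Partington describing the nearly invariant subspaces
of finite defect for the backward shift on the Hardy space. In place of the
result on $C_{\cdot 0}$ contractions quoted in earlier proofs, we compute the
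trace of one finite-rank operator in two ways.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a bounded operator on a complex Hilbert space. A closed subspace $M$
is \emph{almost-invariant} for $A$ when
$$
AM\subset M+F
$$
for some $F$ of finite dimension. The systematic study of such subspaces, in
the setting of Banach spaces, goes back to Androulakis, Popov, Tcaciuc and
Troitsky \cite{APTT}. For the shift $S$ on the Hardy space $H^2$ and for its
adjoint $S^*$, whose invariant subspaces were found by Beurling \cite{Beu},
they can all be described. The description passes through another weakening of
invariance: $M$ is \emph{nearly invariant} for $S^*$ if it contains $S^*f$ for
each of its elements $f$ that vanishes at the origin.

In 1988, Hitt \cite{Hitt} proved that a nearly invariant subspace is the image
of an $S^*$-invariant subspace under an isometric multiplier, and Sarason
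\cite{Sa} gave a second proof by means of de Branges--Rovnyak spaces. In 2019,
Chalendar, Gallardo-Guti\'errez and Partington \cite[Theorem~3.2]{CGP} extended
the theorem to subspaces that are nearly invariant up to a finite-dimensional
defect, and deduced the form of the almost-invariant subspaces. Vector-valued
versions are due to Chalendar, Chevrot and Partington \cite{CCP} when there is
no defect, and to Chattopadhyay, Das and Pradhan \cite{CDP} and O'Loughlin
\cite{OL} in general. More recently, Gu, Hwang, Kim, Lee and Park \cite{GHKLP}
recast these results in terms of Toeplitz and Hankel operators, and Khan, Lata
and Singh \cite{KLS} transferred the scalar theorem to the real Hardy space;
both papers take the theorem as their starting point.

The proof in \cite{CGP} follows an algorithm of Hitt, which expands a function
one coefficient at a time and leaves a remainder after each step. The whole
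difficulty is to show that the remainders tend to zero in norm. For this
purpose \cite{CGP} appeals twice to a lemma of Benhida and Timotin
\cite[Lemma~3.3]{BT}, from their work on perturbations within the
Sz.-Nagy--Foias theory of contractions. The same lemma underlies the
vector-valued theorems (see \cite[Section~3]{GHKLP}) and the approach of Das
and Sarkar \cite{DS} through finite-rank perturbations of $S^*$.

Our purpose is to remove this dependence. We keep Hitt's algorithm, and show
that its remainders tend to zero by taking the trace of two telescoping sums.
No dilations, functional models, inner functions or boundary values are
involved, and no result from the papers above is used. A single projection
also lets us treat all values of the defect, and both cases of the theorem,
at once.

Section~\ref{sec:2} contains the trace argument, and Section~\ref{sec:3}
derives the classification from it. In Section~\ref{sec:4}, which is not needed
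for the main theorem, we note that the argument also yields the vector-valued
theorems and the lemma of Benhida and Timotin itself.

\section{A first step: finite-rank perturbations of $S^*$}\label{sec:2}

We regard $H^2$ as the Hilbert space of power series
$f(z)=\sum_{n\ge0}a_nz^n$ on the unit disc $\DD$ with
$\|f\|^2=\sum_{n\ge0}|a_n|^2<\infty$. Convergence in $H^2$ implies pointwise
convergence in $\DD$. We write $H^2(\DD;\CC^r)$ for the orthogonal sum of $r$
copies of $H^2$. The operators
$$
Sf(z)=zf(z), \qquad S^*f(z)=\frac{f(z)-f(0)}{z}
$$
satisfy
\begin{equation}\label{eq:shift}
S^*S=I \qquad\text{and}\qquad \|S^{*n}f\|\to0 \quad (f\in H^2).
\end{equation}

Traces will be taken only of finite-rank operators. The trace is linear,
$\tr X^*=\overline{\tr X}$, and the trace of $h\mapsto\langle h,y\rangle x$ is
$\langle x,y\rangle$. Hence, if $P$ is the orthogonal projection onto the span
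of an orthonormal set $u_1,\ldots,u_d$, and $A$, $B$ are bounded operators,
then
\begin{equation}\label{eq:trace}
\tr(APB)=\sum_{i=1}^d\langle Au_i,B^*u_i\rangle .
\end{equation}

The operator in the next lemma was considered by Sarason \cite{Sa} for $P$ of
rank one, and by Das and Sarkar \cite{DS} for $P$ of finite rank. Its
conclusion is known: in \cite[Section~2]{DS} it is deduced from \cite{BT}. Our
contribution is the proof.

\begin{lemma}\label{lem:main}
Let $P$ be an orthogonal projection of finite rank on $H^2$, and let
$T=S^*(I-P)$. Then $\|T^nf\|\to0$ for every $f\in H^2$.
\end{lemma}

\begin{proof}
Since $T$ is a contraction, $q(f)=\lim_n\|T^nf\|$ exists and defines a
seminorm, with $q(Tf)=q(f)\le\|f\|$. Let $u_1,\ldots,u_d$ be an orthonormal
basis of the range of $P$. We first show that $q(S^*u_i)=0$ for each $i$.

Put $D_n=S^{*n}-T^n$. From $I-TT^*=S^*PS$ and $S^*-T=S^*P$ we obtain the
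telescoping sums
$$
I-T^nT^{*n}=\sum_{j=0}^{n-1}T^jS^*PST^{*j},
\qquad
D_n=\sum_{j=1}^{n}S^{*j}PT^{n-j}.
$$
By \eqref{eq:trace}, they give
$$
\tr(I-T^nT^{*n})=\sum_{j=0}^{n-1}\sum_{i=1}^d\|T^jS^*u_i\|^2,
\qquad
|\tr(D_nB)|\le\sum_{j=1}^{n}\sum_{i=1}^d\|S^{*j}u_i\|,
$$
the latter for every contraction $B$. On the other hand, $S^{*n}S^n=I$, so that
$$
I-T^nT^{*n}=D_nS^n+(D_nT^{*n})^* .
$$
Taking the trace of this identity and dividing by $n$, we find that
\begin{equation}\label{eq:key}
\sum_{i=1}^d q(S^*u_i)^2\le\frac1n\tr(I-T^nT^{*n})
\le\frac2n\sum_{j=1}^{n}\sum_{i=1}^d\|S^{*j}u_i\| .
\end{equation}
The right-hand side tends to $0$ by \eqref{eq:shift}, and so $q(S^*u_i)=0$.

It follows that $q(S^*Pf)=0$ for every $f\in H^2$. As $S^*f=Tf+S^*Pf$, we get
$q(S^*f)=q(Tf)=q(f)$. Therefore $q(f)=q(S^{*n}f)\le\|S^{*n}f\|\to0$.
\end{proof}

The devices used here are familiar ones. The seminorm $q$ is standard in the
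theory of contractions \cite{NFBK}, and the formula for $D_n$ is the discrete
Duhamel formula of perturbation theory. Estimate \eqref{eq:key} is close in
spirit to the quantum union bound \cite{Gao}, which controls the norm lost
under a product of projections by what each projection removes from the
original vector. For related results on stability under trace-class
perturbations, in the framework of characteristic functions, see Treil and
Liaw \cite{TL}.

\section{Classification of nearly invariant subspaces of finite defect}
\label{sec:3}

We use the terminology of \cite{CGP}.

\begin{definition}\label{def:near}
Let $M\subset H^2$ be a closed subspace, and $F$ a subspace of dimension
$m<\infty$ orthogonal to $M$. We call $M$ nearly $S^*$-invariant with defect
$m$, and $F$ a defect space for $M$, if $S^*f\in M\oplus F$ for every $f\in M$
with $f(0)=0$.
\end{definition}

Orthogonality is only a normalization, because projecting $F$ onto $M^\perp$
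does not change $M+F$. As in \cite[Definition~3.1]{CGP}, the number $m$ is not
required to be minimal.

Fix such $M$ and $F$, and an orthonormal basis $e_1,\ldots,e_m$ of $F$. If some
function in $M$ is nonzero at the origin, let $f_0$ be the reproducing kernel
of $M$ at $0$ divided by its norm; then $f_0(0)\ne0$. Otherwise let $f_0=0$.
Either way, a function in $M$ vanishes at $0$ exactly when it is orthogonal to
$f_0$. Let
$$
Ph=\langle h,f_0\rangle f_0+\sum_{j=1}^m\langle h,e_j\rangle e_j
$$
be the orthogonal projection of $H^2$ onto $\CC f_0\oplus F$, and let
$T=S^*(I-P)$. We now run Hitt's algorithm, as in \cite{Hitt,CGP}, but on the
space $M\oplus F$.

If $h\in M\oplus F$, then $h-Ph$ lies in $M$ and is orthogonal to $f_0$, so it
vanishes at $0$. Consequently $Th\in M\oplus F$, and
$$
h=Ph+zTh,\qquad \|h\|^2=\|Ph\|^2+\|Th\|^2 .
$$
Given $f\in M$, we apply this to $h=f,Tf,\ldots,T^{N-1}f$ and obtain
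$$
f=\sum_{n=0}^{N-1}z^nPT^nf+z^NT^Nf,
\qquad
\|f\|^2=\sum_{n=0}^{N-1}\|PT^nf\|^2+\|T^Nf\|^2 .
$$
By Lemma~\ref{lem:main}, both remainders tend to zero as $N\to\infty$. Set
\begin{equation}\label{eq:k}
k_0(z)=\sum_{n=0}^\infty\langle T^nf,f_0\rangle z^n,
\qquad
k_j(z)=\sum_{n=0}^\infty\langle T^{n+1}f,e_j\rangle z^n
\quad(1\le j\le m).
\end{equation}
Since $\langle f,e_j\rangle=0$, the two identities become, in the limit,
\begin{equation}\label{eq:rep}
f(z)=k_0(z)f_0(z)+z\sum_{j=1}^mk_j(z)e_j(z)\quad(z\in\DD),
\qquad
\|f\|^2=\sum_{j=0}^m\|k_j\|^2 .
\end{equation}
Thus $Wf=(k_0,\ldots,k_m)$ defines a linear isometry from $M$ into
$H^2(\DD;\CC^{m+1})$, and its range is closed.

This range is invariant under the backward shift. Indeed, let $g$ be the
component of $Tf$ in $M$. The difference $Tf-g$ belongs to $F$, so it is
orthogonal to $f_0$ and annihilated by $T$. Hence
$\langle g,f_0\rangle=\langle Tf,f_0\rangle$ and $T^ng=T^{n+1}f$ for $n\ge1$,
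and \eqref{eq:k} gives
\begin{equation}\label{eq:inv}
Wg=(S^*k_0,\ldots,S^*k_m).
\end{equation}

We have arrived at the theorem of Chalendar, Gallardo-Guti\'errez and
Partington \cite[Theorem~3.2]{CGP}.

\begin{theorem}\label{thm:main}
Suppose that $M\subset H^2$ is nearly $S^*$-invariant with defect $m$, and let
$e_1,\ldots,e_m$ be any orthonormal basis of a defect space $F$.

\noindent{\rm(i)} If some function in $M$ is nonzero at $0$, and $f_0$ is the
normalized reproducing kernel of $M$ at $0$, then there is a closed subspace
$K\subset H^2(\DD;\CC^{m+1})$, invariant under $S^*\oplus\cdots\oplus S^*$,
such that
$$
M=\Big\{k_0f_0+z\sum_{j=1}^mk_je_j:\ (k_0,\ldots,k_m)\in K\Big\},
$$
and the function $f$ given by $(k_0,\ldots,k_m)\in K$ satisfies
$\|f\|^2=\sum_{j=0}^m\|k_j\|^2$.

\noindent{\rm(ii)} If every function in $M$ is zero at $0$, then there is a
closed subspace $K\subset H^2(\DD;\CC^{m})$, invariant under
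$S^*\oplus\cdots\oplus S^*$, such that
$$
M=\Big\{z\sum_{j=1}^mk_je_j:\ (k_1,\ldots,k_m)\in K\Big\},
$$
and the function $f$ given by $(k_1,\ldots,k_m)\in K$ satisfies
$\|f\|^2=\sum_{j=1}^m\|k_j\|^2$.

\noindent Conversely, every closed subspace of $H^2$ of the form {\rm(i)} or
{\rm(ii)} is nearly $S^*$-invariant with defect $m$.
\end{theorem}

\begin{proof}
By \eqref{eq:rep} and \eqref{eq:inv}, we may take $K=WM$ in (i). In (ii) we
have $f_0=0$, hence $k_0=0$, and we take $WM$ with this coordinate deleted.

For the converse, let $f\in M$ be given by an element of $K$, with the term
$k_0f_0$ omitted in case (ii), and suppose that $f(0)=0$. In case (i) this
forces $k_0(0)=0$, because $f_0(0)\neq0$. Dividing by $z$ and writing
$k_j=zS^*k_j+k_j(0)$, we obtain
$$
S^*f=\Big((S^*k_0)f_0+z\sum_{j=1}^m(S^*k_j)e_j\Big)+\sum_{j=1}^mk_j(0)e_j .
$$
The bracket belongs to $M$ by the invariance of $K$, and the last sum belongs
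to the span $F$ of $e_1,\ldots,e_m$.
\end{proof}

The description of the almost-invariant subspaces in
\cite[Corollary~3.4]{CGP} follows at once.

\begin{corollary}
Let $M\subset H^2$ be closed and let $F\perp M$ have dimension $m$. Then
$S^*M\subset M\oplus F$ if and only if either $M$ has the form {\rm(i)} and
$S^*f_0\in M\oplus F$, or $M$ has the form {\rm(ii)}.
\end{corollary}

\begin{proof}
We have $M=\CC f_0\oplus\{f\in M:f(0)=0\}$, with $f_0=0$ in case (ii). By
Theorem~\ref{thm:main}, $S^*$ maps the second summand into $M\oplus F$
precisely when $M$ has the stated form.
\end{proof}

\section{Vector-valued Hardy spaces and general contractions}\label{sec:4}

The proof of Lemma~\ref{lem:main} uses no property of $S$ other than
\eqref{eq:shift}. The lemma therefore holds on the space $H^2(\DD;\mathcal E)$
of functions with values in an arbitrary Hilbert space $\mathcal E$.

\begin{remark}
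Let $M\subset H^2(\DD;\mathcal E)$ be as in Definition~\ref{def:near}, and
assume that $M\ominus\{f\in M:f(0)=0\}$ has a finite orthonormal basis
$g_1,\ldots,g_r$. Evaluation at $0$ is injective on this space, so the
assumption is automatic when $\dim\mathcal E<\infty$. Section~\ref{sec:3}
applies with $f_0$ replaced by $g_1,\ldots,g_r$, and $k_0$ by the $r$ functions
$\sum_n\langle T^nf,g_i\rangle z^n$; it produces
$K\subset H^2(\DD;\CC^{r+m})$. In the converse, the linear independence of
$g_1(0),\ldots,g_r(0)$ takes the place of $f_0(0)\ne0$. This recovers the
representation theorems of \cite{CCP,CDP,OL}.
\end{remark}

Recall that a contraction $B$ is of class $C_{\cdot0}$ if $B^{*n}\to0$
strongly. The lemma of Benhida and Timotin, in the form used in \cite{CGP,DS},
is the following statement under the additional hypothesis that $I-B^*B$ has
finite rank.

\begin{proposition}
If $B$ is a $C_{\cdot0}$ contraction on a Hilbert space $\mathcal H$ and $Q$ is
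an orthogonal projection of finite rank, then $B(I-Q)$ is of class
$C_{\cdot0}$.
\end{proposition}

\begin{proof}
Put $A=B^*$. We use the standard embedding (see \cite{NFBK})
$$
Vh=\sum_{n=0}^\infty z^n(I-A^*A)^{1/2}A^nh
$$
of $\mathcal H$ into $H^2(\DD;\mathcal H)$. It satisfies $VA=S^*V$, and it is
isometric because $\|Vh\|^2=\|h\|^2-\lim_n\|A^nh\|^2=\|h\|^2$. Then $P=VQV^*$
is an orthogonal projection of finite rank, and $VA(I-Q)=S^*(I-P)V$. By
Lemma~\ref{lem:main}, the powers of $A(I-Q)$ tend strongly to zero, and hence
so does $((I-Q)A)^{n+1}=(I-Q)(A(I-Q))^nA$.
\end{proof}

\end{document}
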